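# A short proof of Kustin's theorem on the canonical complexes of a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin extended the Eagon–Northcott and Buchsbaum–Rim complexes of a matrix to a two-parameter family $C^{i,a}$. He proved that, under suitable grade conditions, they resolve torsion-free modules of rank $\binom{g-1}{a-1}$ over the quotient by the maximal minors. We give a short proof of his full theorem over any Noetherian ring. For fixed $a$, all the $C^{i,a}$ come from one complete resolution, that of the $a$-th power of the augmentation ideal of an exterior algebra. The central calculation of the original proof then follows from the uniqueness of resolutions up to homotopy.

## 1. Introduction

### The complexes

Let $R\neq0$ be a commutative Noetherian ring, and let $\Phi\colon V\to F$ be a map of free modules of ranks $1\le g\le f$. Write $I_t$ for the ideal of $t\times t$ minors of $\Phi$. Here $I_0=R$, and the unit ideal has infinite grade. Fix integers $i$ and $a$ with $1\le a\le g$, and put
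$$I=I_g,\qquad c=f-g+1,\qquad b=g+1-a,\qquad E=\textstyle\bigwedge V,\qquad \Lambda=\bigwedge F .$$
The induced algebra map $\Phi\colon E\to\Lambda$ makes $\Lambda$ a right $E$-module. Duals and unadorned tensor products are over $R$.

Let $e_1,\dots,e_g$ and $x_1,\dots,x_g$ be dual bases of $V$ and $G=V^*$. Let $S=\operatorname{Sym}G$, and let $D=\bigoplus_q (S_q)^*$ be the divided power algebra of $V$, viewed as an $S$-module. Consider the Koszul differential and, up to sign, its transpose:
$$\kappa\colon \textstyle\bigwedge^pG\otimes S_q\to\bigwedge^{p-1}G\otimes S_{q+1},\qquad
\eta\colon\bigwedge^pV\otimes D_q\to\bigwedge^{p+1}V\otimes D_{q-1},$$
where $\eta(u\otimes z)=\sum_s ue_s\otimes x_sz$. Their kernels are denoted by $L^p_q$ and $K^p_q$, respectively. In particular $K^p_0=\bigwedge^pV$.

Both complexes are defined over $\mathbb Z$ and are split exact apart from the copy of $R$ at $p=q=0$. Hence the kernels are free and commute with base change. For $p\ge1$ and $q\ge0$ we have an exact sequence and an isomorphism,
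$$0\to K^p_q\to\textstyle\bigwedge^pV\otimes D_q\xrightarrow{\eta}K^{p+1}_{q-1}\to0,\qquad (K^p_q)^*\cong L^{p-1}_{q+1},\tag{1}$$
both compatible with multiplication by the $x_s$. The isomorphism is induced by $\kappa$, since both of its sides are $(\bigwedge^pG\otimes S_q)/\operatorname{im}\kappa$.

Let $T^a(\Phi)$ be the sequence
$$\cdots\xrightarrow{\partial}\Lambda\otimes K^a_1\xrightarrow{\partial}\Lambda\otimes K^a_0\xrightarrow{\mu}\Lambda\xrightarrow{\nu}\Lambda\otimes L^{b-1}_1\xrightarrow{\partial}\Lambda\otimes L^{b-1}_2\xrightarrow{\partial}\cdots$$
with $\Lambda$ in position $0$ and
$$\partial(u\otimes z)=\sum_s u\,\Phi(e_s)\otimes x_sz,\qquad \mu(u\otimes z)=u\,\Phi(z),\qquad \nu(u)=\sum_{|J|=b}u\,\Phi(e_J)\otimes\kappa(e_J^*).$$
Here $\{e_J\}$ and $\{e_J^*\}$ are dual bases of $\bigwedge^bV$ and $\bigwedge^bG$. The maps do not depend on the bases.

The maps preserve the grading in which $F$, $K^a_q$ and $L^{b-1}_{q+1}$ have degrees $1$, $a+q$ and $-(b+q)$. Kustin's complex $C=C^{i,a}(\Phi)$ [K, Definition 7.2] is the strand of degree $c+a-i-2$, shifted so that position $0$ becomes position $i+1$:
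$$C_j=\begin{cases}\bigwedge^{f-j}F\otimes L^{b-1}_{i+1-j}&\text{if } j\le i,\\ \bigwedge^{c+a-1-j}F&\text{if } j=i+1,\\ \bigwedge^{c-j}F\otimes K^a_{j-i-2}&\text{if } j\ge i+2.\end{cases}\tag{2}$$
That $C$ is a complex will follow from Lemma 2.

For $1\le p\le g$, the module $K^p_q$ contains $e_1\cdots e_p\otimes e_1^{(q)}$. So by (1), the factors $K$ and $L$ in (2) are nonzero, and we read off that
$$C_c\ne0,\qquad C_j=0\ \text{ for } j>f,\qquad C_j=0\ \text{ for } j<0 \text{ when } i\ge-1.\tag{3}$$

### The theorem

Let $M=H_0(C)$, and let $\ell$ be the largest $j$ with $C_j\neq0$. *Acyclic* means that $H_j=0$ for $j>0$. An $R/I$-module is *torsion-free* if every nonzerodivisor of $R/I$ is regular on it. It has *rank* $n$ if it is free of rank $n$ at every associated prime of $R/I$.

**Theorem** (Kustin [K, Theorem 8.4]). *Assume that $I\ne R$ and $\operatorname{grade}I\ge c$.*

**(a)** *Suppose that $\ell=c$ and $C_j=0$ for $j<0$. Then $C$ is acyclic, $M$ is a perfect $R$-module of projective dimension $c$, and $M$ is a torsion-free $R/I$-module. If also $\operatorname{grade}I_{g-1}\ge c+1$, then $M$ has rank $\binom{g-1}{a-1}$ over $R/I$.*

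**(b)** *Suppose that $i\ge-1$ and $\operatorname{grade}I_t\ge f-t+1$ for $f+1-\ell\le t\le g-1$. Then $C$ is acyclic,*
$$H_j\big(C^{f-g-i-1,\,g+1-a}(\Phi)\big)\cong\operatorname{Ext}_R^{c-j}(M,R)\quad\text{for all } j,$$
*and these modules vanish for $j\ge1$.*

**(c)** *Suppose that $i\ge-1$, $\ell\ge c+1$, and $\operatorname{grade}I_t\ge f-t+2$ for $f+1-\ell\le t\le g-1$. Then $M$ is a torsion-free $R/I$-module of rank $\binom{g-1}{a-1}$.*

### Earlier work

For $a=1$ and $a=g$ these are the complexes of Eagon–Northcott [EN], Buchsbaum–Rim [BR], Buchsbaum–Eisenbud and Kirby; see [E, §A2.6].

The only earlier proof of the full theorem that I know is Kustin's. It localizes, splits an identity block off $\Phi$, and applies an acyclicity criterion. Most of the work lies in finding what the splitting does to homology. Kustin constructs branching sequences for the modules $K$ and $L$ and shows that they are compatible with the differentials [K, §6]. He then glues them across $\mu$ and $\nu$, treats $a=1$ and $a=g$ separately, and inducts on the size of the block [K, 8.1–8.3]. Part (b) needs a further induction on $\ell$. The equality $IM=0$ is a calculation in three cases, and torsion-freeness uses a criterion from [KU].

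There is also a geometric approach to such complexes for a generic matrix, going back to Kempf; see [W] and [Gu]. Buchweitz, Leuschke and Van den Bergh [BLV] apply it to twisted differential forms on projective space. They find the shapes of the resulting resolutions from cohomology computations and a spectral sequence. To deduce the theorem this way, one must still identify the differentials with Kustin's and pass to an arbitrary matrix. For $\ell>c$ the generic module is not perfect, so generic perfection does not supply that last step.

The exterior algebra ingredients below have known sources. Over a field, the resolutions of the powers of the maximal ideal of $E$ are described by Eisenbud, Fløystad and Schreyer [EFS, §5]. Eisenbud and Schreyer [ES] turn Tate resolutions into complexes of exterior powers. Fløystad [F] obtains the classical generic complexes by a construction of this kind, and gives acyclicity criteria in terms of sheaves on projective space.

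### What is new

The contribution is the proof. We keep Kustin's strategy of localizing, and replace the calculations by one observation: *splitting an identity block off $\Phi$ amounts to restricting one complete resolution to a smaller exterior algebra.* It then suffices to decompose the ideal being resolved, which is immediate.

This gives Proposition 4, a homotopy equivalence that strengthens the homology isomorphisms of [K, 8.1 and 8.3]. It covers all $a$ and all block sizes at once. We need no branching sequences, no induction on the matrix or on $\ell$, no sheaves or spectral sequences, and no reduction to the generic case. The classical cases, including the perfection of $R/I$, are proved along with the rest. As a by-product, §5 shows that the grade conditions for acyclicity are also necessary.

Apart from the exactness of the Koszul complex and the comparison theorem for free resolutions, we use the following textbook facts.

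* **Acyclicity lemma** (Peskine–Szpiro; see [E, Lemma 20.11]). Let $0\to X_d\to\dots\to X_0$ be a complex of finite free modules over a Noetherian local ring of depth at least $d$. If $H_j(X)$ has finite length for all $j>0$, then $X$ is acyclic.
* **Auslander–Buchsbaum formula** [BH, 1.3.3]. Over a Noetherian local ring $A$, a finite module $N\ne0$ of finite projective dimension satisfies $\operatorname{pd}N+\operatorname{depth}N=\operatorname{depth}A$.
* **Grade** [BH, §1.2]. The grade of a proper ideal is the least depth of $R_{\mathfrak p}$ over the primes $\mathfrak p$ containing it. For a finite module $N\neq0$, $\operatorname{grade}\operatorname{ann}N=\min\{k:\operatorname{Ext}^k_R(N,R)\ne0\}\le\operatorname{pd}N$. The module is *perfect* if equality holds.

## 2. One complex over the exterior algebra

Put $T^a=T^a(\operatorname{id}_V)$. Its maps are left $E$-linear, and the formulas defining them show that
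$$T^a(\Phi)=\Lambda\otimes_ET^a.\tag{4}$$

**Lemma 1.** *The $R$-dual of $T^a(\Phi)$ is isomorphic to $T^b(\Phi)$, with position $h$ and degree $n$ paired with position $-h$ and degree $f-n$. In particular there are isomorphisms $(C^{i,a}_{c-j})^*\cong C^{f-g-i-1,\,b}_j$ that commute with the differentials.*

*Proof.* Pair $\Lambda$ with itself by taking the component of a product in $\bigwedge^fF\cong R$, and pair the modules $K$ and $L$ by (1). These pairings are perfect. Multiplication by $x_s$ is self-adjoint. Right multiplication by a homogeneous element of $\Lambda$ is self-adjoint up to a sign depending only on degrees. The basis $\{\kappa(e_J^*)\}$ is dual to $\{e_J\}$.

Thus, up to such signs, $\partial$ is adjoint to $\partial$ and $\mu$ is adjoint to $\nu$. Rescaling the terms of each strand by $\pm1$ removes the signs. For the last assertion, put $i'=f-g-i-1$. Then the degrees $c+a-i-2$ and $c+b-i'-2$ sum to $f$, and the shifts $i+1$ and $i'+1$ sum to $c$. ∎

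A *complete resolution* of a graded left $E$-module $N$ is a complex $T$ of finite graded free left $E$-modules that is split exact over $R$, together with an identification $\operatorname{im}(T_1\to T_0)=N$. Let $\mathfrak m\subset E$ be the ideal generated by $V$, so that $\mathfrak m^a=\bigoplus_{p\ge a}\bigwedge^pV$.

**Lemma 2.** *$T^a$ is a complete resolution of $\mathfrak m^a$.*

*Proof.* We have $\partial^2=0$ because the $x_s$ commute, while the $e_s$ anticommute and have square zero. For $p\ge1$, let $P^p$ be the complex with $P^p_q=E\otimes K^p_q$ and differential $\partial$. By (1), the sequences
$$0\to P^p_q\to\textstyle\bigwedge^pV\otimes(E\otimes D_q)\to P^{p+1}_{q-1}\to0$$
form a short exact sequence of complexes. The middle complex is a sum of copies of $(E\otimes D,\eta)$, so its only homology is $\bigwedge^pV$, at $q=0$. Therefore $H_q(P^p)\cong H_q(P^{p+1})$ for $q>0$, and
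$$0\to H_0(P^{p+1})\to H_0(P^p)\to\textstyle\bigwedge^pV\to0$$
is exact. Descending from $P^{g+1}=0$, we find that $P^a$ is acyclic and that $H_0(P^a)$ is $R$-free of rank $\sum_{p\ge a}\binom gp$.

For $z\in K^a_1$ we have $\mu\partial(1\otimes z)=(-1)^a\eta(z)=0$. So $\mu$ induces a surjection $H_0(P^a)\to\mathfrak m^a$. It is an isomorphism, because both modules are $R$-free of the same rank. Thus $T^a_{\ge0}$ resolves the $R$-free module $E/\mathfrak m^a$, and this resolution splits over $R$.

By Lemma 1, $T^a_{\le0}$ is the $R$-dual of the split resolution $T^b_{\ge0}$ of $E/\mathfrak m^b$. Hence it is split, it is exact in negative positions, and $\ker\nu=(\mathfrak m^b)^\perp=\mathfrak m^a=\operatorname{im}\mu$. ∎

The next lemma is standard in Tate cohomology (compare [Br, §VI.3]).

**Lemma 3.** *Any two complete resolutions $T,T'$ of $N$ are homotopy equivalent as complexes of graded $E$-modules.*

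*Proof.* The complex $T_{\ge1}$ is a free resolution of $N$. Since $E^*$ is a free right $E$-module of rank one, $(T_{\le0})^*$ is a free resolution of the right $E$-module $N^*$. The same holds for $T'$.

The comparison theorem gives homotopy equivalences $T_{\ge1}\simeq T'_{\ge1}$ and, after dualizing back, $T_{\le0}\simeq T'_{\le0}$. The maps in both directions induce the identity of $N$. The differentials from position $1$ to position $0$ factor through $N$, so the maps on the two halves join to form chain maps. The homotopies also join, with zero as the component from position $0$ to position $1$. ∎

## 3. Splitting off an identity block

**Proposition 4.** *Suppose that $\Phi=\Phi'\oplus\operatorname{id}_U\colon V'\oplus U\to F'\oplus U$, where all summands are free and $U$ has rank $r$. Then there is a homotopy equivalence*
$$C^{i,a}(\Phi)\ \simeq\ \bigoplus_{\alpha=1}^{g-r}C^{i,\alpha}(\Phi')\otimes\textstyle\bigwedge^{a-\alpha}U.\tag{5}$$
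*For $r=g$ the sum is empty, and $C^{i,a}(\Phi)$ is contractible.*

*Proof.* Put $E'=\bigwedge V'$ and $\Lambda'=\bigwedge F'$. Multiplication $\Lambda'\otimes_{E'}E\to\Lambda$ is an isomorphism of right $E$-modules, since both sides are $\Lambda'\otimes\bigwedge U$. So (4) gives
$$T^a(\Phi)=\Lambda'\otimes_{E'}T^a .$$

Since $E$ is free over $E'$, the complex $T^a$ is also a complete resolution of $\mathfrak m^a$ over $E'$. Let $\mathfrak n\subset E'$ be the ideal generated by $V'$, with $\mathfrak n^\alpha=E'$ for $\alpha\le0$. Sorting monomials by their degree in $U$ gives a decomposition of graded left $E'$-modules
$$\mathfrak m^a=\bigoplus_{\alpha\le a}\mathfrak n^\alpha\otimes\textstyle\bigwedge^{a-\alpha}U.$$

The summands with $\alpha>g-r$ vanish. A summand $N$ with $\alpha\le0$ is free, so it has the contractible complete resolution $0\to N\xrightarrow{1}N\to0$. Lemmas 2 and 3, applied over $E'$, now give
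$$T^a\simeq\bigoplus_{\alpha=1}^{g-r}T^\alpha(\operatorname{id}_{V'})\otimes\textstyle\bigwedge^{a-\alpha}U.$$

Apply $\Lambda'\otimes_{E'}-$ and take the strand of degree $c+a-i-2$. In the summand indexed by $\alpha$, this selects the strand of $T^\alpha(\Phi')$ of degree $c+\alpha-i-2$. That strand is $C^{i,\alpha}(\Phi')$, because $\Phi$ and $\Phi'$ have the same $c$. ∎

To regard $M$ as an $R/I$-module we need one more fact.

**Lemma 5.** *Every element of $I$ acts null-homotopically on $C$. In particular $IM=0$.*

*Proof.* Let $B=\bigwedge(F\oplus V)=\Lambda\otimes E$, with $E$ acting on the right through $V\subset F\oplus V$. By Lemma 2, the complex $B\otimes_ET^a=\Lambda\otimes_RT^a$ is contractible. So by (4), it suffices to factor multiplication by each maximal minor on $\Lambda$ through $B$, using right $E$-linear maps.

Put $w_s=\Phi(e_s)-e_s\in B$ and $w=w_1\cdots w_g$. The following maps are right $E$-linear:

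* the map $\Lambda\to B$, $u\mapsto wu$, because $wuw_s=0$;
* the left contraction $\delta_\xi\colon B\to B$ by $\xi\in F^*$, because it is an antiderivation that kills $V$;
* the algebra map $\pi\colon B\to\Lambda$ induced by $(\operatorname{id}_F,\Phi)$.

Expand $\delta_{\xi_g}\cdots\delta_{\xi_1}(wu)$ by the Leibniz rule. Since $\pi(w_s)=0$, the only terms that survive $\pi$ are those in which every $w_s$ has been contracted. Hence
$$\pi\,\delta_{\xi_g}\cdots\delta_{\xi_1}(wu)=\det\big(\xi_t(\Phi e_s)\big)\,u .$$
Choosing the $\xi_t$ from a basis of $F^*$ gives every maximal minor. ∎

## 4. Proof of the theorem

In all three parts, $C$ lies in positions $0,\dots,\ell$, and $c\le\ell\le f$ by (3). With $t=f+1-n$, the hypotheses give
$$\operatorname{grade}I_{f+1-n}\ge n\qquad\text{for } c\le n\le\ell.\tag{6}$$
In (a) and (c) this inequality is strict whenever $n>c$; in (a) there is no such $n$.

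**The complex at a prime.** Let $\mathfrak p$ be a prime with residue field $k$, and let $r$ be the rank of $\Phi\otimes k$. Row and column operations over $R_{\mathfrak p}$ give $\Phi_{\mathfrak p}=\Phi'\oplus\operatorname{id}_U$, with $\operatorname{rank}U=r$ and $\Phi'\otimes k=0$. Let $X$ be the right side of (5), so that $C_{\mathfrak p}\simeq X$. If $\mathfrak p\not\supseteq I$, then $r=g$ and $X=0$.

Suppose that $\mathfrak p\supseteq I$, so that $r<g$. Put $d=\min(\ell,f-r)$; then $c\le d\le\ell$. The differential of $X\otimes k$ is zero, so $X_j\otimes k\cong H_j(C\otimes k)$. Thus $X_j=0$ unless $0\le j\le\ell$.

By (3) for $\Phi'$, also $X_j=0$ for $j>f-r$. Moreover $X_c\ne0$, as the summand with $\alpha=\min(a,g-r)$ shows. Finally $f+1-d>r$, so $I_{f+1-d}\subseteq\mathfrak p$. In summary,
$$X\text{ lies in positions }0,\dots,d,\qquad X_c\neq0,\qquad d\le\operatorname{grade}I_{f+1-d}\le\operatorname{depth}R_{\mathfrak p}.\tag{7}$$

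**Acyclicity.** If $C$ is not acyclic, choose $\mathfrak p$ minimal in the support of $\bigoplus_{j>0}H_j(C)$. Then $\mathfrak p\supseteq I$, and $\bigoplus_{j>0}H_j(X)$ is nonzero of finite length. By (7), this contradicts the acyclicity lemma.

So $C$ resolves $M$, and $X$ is the minimal free resolution of $M_{\mathfrak p}$. By (7), for every $\mathfrak p\supseteq I$ we have $M_{\mathfrak p}\ne0$ and
$$c\le\operatorname{pd}M_{\mathfrak p}\le d\le\operatorname{depth}R_{\mathfrak p}.\tag{8}$$

**Ext and perfection.** Since $C$ resolves $M$, Lemma 1 gives the isomorphisms in (b). Since $I\neq R$, we have $M\ne0$, and Lemma 5 gives
$$c\le\operatorname{grade}I\le\operatorname{grade}\operatorname{ann}M\le\operatorname{pd}M\le\ell .$$
Hence $\operatorname{Ext}^{c-j}_R(M,R)=0$ for $j\ge1$, which completes (b). When $\ell=c$, the same inequalities show that $M$ is perfect of projective dimension $c$.

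**Torsion-freeness.** Assume the hypotheses of (a) or (c). Then the last inequality in (8) is strict if $d>c$. By the Auslander–Buchsbaum formula, a prime $\mathfrak p\supseteq I$ is associated to $M$ exactly when $\operatorname{pd}M_{\mathfrak p}=\operatorname{depth}R_{\mathfrak p}$. So (8) gives
$$\operatorname{Ass}M=\{\mathfrak p\supseteq I:\operatorname{depth}R_{\mathfrak p}=c\}.\tag{9}$$

The right side does not depend on $i$ or $a$. The complex $C^{-1,g}$ satisfies the hypotheses of (a), and
$$H_0(C^{-1,g})=\operatorname{coker}\big(\textstyle\bigwedge^{f-g}F\otimes\bigwedge^gV\xrightarrow{\mu}\bigwedge^fF\big)\cong R/I .$$
Thus $\operatorname{Ass}M=\operatorname{Ass}R/I$, and $M$ is torsion-free over $R/I$.

**Rank.** Assume in addition that $\operatorname{grade}I_{g-1}\ge c+1$. In (c) this follows from the hypothesis with $t=g-1$. Let $\mathfrak p\in\operatorname{Ass}R/I$. By (9), $\operatorname{depth}R_{\mathfrak p}=c$, so $I_{g-1}\not\subseteq\mathfrak p$ and $r=g-1$.

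Now $\Phi'$ is a single column whose $c$ entries generate $I_{\mathfrak p}$. For every $i$, the complex $C^{i,1}(\Phi')$ has terms $\bigwedge^{c-j}F'$, and its differential is multiplication by that column. It is therefore the Koszul complex of those entries, with $H_0\cong(R/I)_{\mathfrak p}$. By (5),
$$M_{\mathfrak p}\cong(R/I)_{\mathfrak p}\otimes\textstyle\bigwedge^{a-1}U,$$
which is free of rank $\binom{g-1}{a-1}$ over $(R/I)_{\mathfrak p}$. This completes (a) and (c). ∎

## 5. A converse

This section is not needed for the theorem.

**Proposition 6.** *Suppose that $C_j=0$ for $j<0$. If $C$ is acyclic, then (6) holds. Moreover, for each prime $\mathfrak p\supseteq I$ we have $\operatorname{pd}M_{\mathfrak p}=\min(\ell,f-r)$, where $r$ is the rank of $\Phi$ over the residue field of $\mathfrak p$.*

*Proof.* The construction of $X$ in §4 and the bound $d=\min(\ell,f-r)$ on its length used no grade hypothesis. So $X$ is the minimal free resolution of $M_{\mathfrak p}$. We check that its summand with $\alpha=\min(a,g-r)$ is nonzero in position $d$. By (2), it suffices that the exponent of the exterior power of $F'$ there is nonnegative.

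* If $d\le i$, the exponent is $f-r-d\ge0$.
* If $d=i+1$, then $\ell\ge i+1$, and (2) forces $\ell\le c+a-1$. The exponent is $c+\alpha-1-d=\min(c+a-1,f-r)-d\ge0$.
* If $d\ge i+2$, then (2) forces $\ell=c=d$, and the exponent is $0$.

Hence $d=\operatorname{pd}M_{\mathfrak p}\le\operatorname{depth}R_{\mathfrak p}$. Now let $c\le n\le\ell$. Every prime $\mathfrak p\supseteq I_{f+1-n}$ contains $I$ and has $r\le f-n$, so $\operatorname{depth}R_{\mathfrak p}\ge d\ge n$. This is (6). ∎
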